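\documentclass[reqno]{amsart}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\def\erre{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathop{{}\mathbb{E}}}
\def\mN{\mathcal N}
\def\mL{\mathcal L}
\def\mE{\mathcal E}
\def\mH{\mathcal H}
\def\mU{\mathcal U}
\def\cL{\mathscr{L}}
\def\cF{\mathscr{F}}
\def\cP{\mathscr{P}}
\def\OO{\mathcal{O}}
\def\eps{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bh{{\mathbf h}}
\def\embed{\hookrightarrow}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Velocity control of a stochastic Cahn--Hilliard equation]
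{A short proof of the optimality conditions for\\
a stochastic convective Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K25, 35R60, 49K45, 60H15}
\keywords{Stochastic Cahn--Hilliard equation; convection; optimal velocity
control; adjoint system; optimality conditions.}

\begin{abstract}
A short proof is given of Scarpa's first-order conditions for the optimal
velocity control of a stochastic convective Cahn--Hilliard equation, including
well-posedness of the state and adjoint systems. The state is obtained as the
limit of a Cauchy sequence of Galerkin approximations. The adjoint state is
obtained without approximation from the Riesz theorem, in a space weighted by
the running maximum of the state. The cost is then differentiated directly, and
no linearised system is solved. The hypotheses are weaker than the original
ones, and the filtration need not be generated by the noise.
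\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the system
\begin{align}
 \label{eq1}
 \d\varphi-\Delta\mu\,\d t+\bu\cdot\nabla\varphi\,\d t=B(\varphi)\,\d W
 \qquad&\text{in }Q:=(0,T)\times\OO\,,\\
 \mu=-\Delta\varphi+\Psi'(\varphi)\qquad&\text{in }Q\,,\\
 {\bf n}\cdot\nabla\varphi={\bf n}\cdot\nabla\mu=0
 \qquad&\text{on }(0,T)\times\partial\OO\,,\\
 \label{eq4}
 \varphi(0)=\varphi_0\qquad&\text{in }\OO\,,
\end{align}
on a smooth bounded connected domain $\OO\subset\erre^d$, $d\in\{2,3\}$, with
outer normal $\bf n$. It describes the separation of two phases in a stirred
fluid. Here $\varphi$ is the order parameter, $\mu$ the chemical potential,
$\Psi$ a double-well potential and $W$ a cylindrical Wiener process. The random
velocity $\bu$ is the control, and one wishes to minimise
\begin{equation}\label{cost}
 \widetilde J(\bu):=\frac{\alpha_1}2\E\int_Q|\varphi-\varphi_Q|^2
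 +\frac{\alpha_2}2\E\int_\OO|\varphi(T)-\varphi_T|^2
 +\frac{\alpha_3}2\E\int_Q|\bu|^2\,,
\end{equation}
for given targets $\varphi_Q,\varphi_T$ and weights $\alpha_i\geq0$.

The model goes back to Cahn \& Hilliard \cite{CH} and, with noise, to Cook
\cite{cook}. For well-posedness of the stochastic equation without convection
see \cite{DD,S18} and the recent work \cite{bau}. Velocity control of a
deterministic model is studied in \cite{RS}, and distributed control of
stochastic models in \cite{S19,ORS}.

The problem above was posed and analysed by Scarpa \cite{S}. That work
culminates in \cite[Thm.~2.8]{S}, which states that an optimal control satisfies
\begin{equation}\label{NC}
 \E\int_Q(\varphi\nabla P+\alpha_3\bu)\cdot(\bv-\bu)\geq0
 \qquad\text{for every admissible }\bv\,,
\end{equation}
where $P$ solves a backward adjoint system. In \cite{S} the state is built by
regularising $\Psi$ and $\bu$, discretising, and passing to the limit through
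tightness, Skorokhod's theorem and the Gy\"ongy--Krylov criterion. A linearised
system is then solved and identified as the derivative of the state. Finally,
a regularised adjoint system is solved by the theory of backward SPDEs, and
estimated by means of a further linearised system and a backward stochastic
Gronwall lemma. We know of no other proof.

We prove this theorem, together with the well-posedness results on which it
rests, without any of these tools except the discretisation. There are three
steps.

First, the equation is monotone in $H^1(\OO)^*$ up to a term whose coefficient
has bounded time integral. The ordinary Gronwall lemma therefore applies path
by path. One stability estimate then gives uniqueness, continuous dependence
and the Cauchy property of the Galerkin scheme.

The second step is the main one. The adjoint system is coercive in the same
metric, and its only real difficulty is that $\Psi''(\varphi)$ is not bounded.
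But coercivity survives multiplication by \emph{any} continuous adapted
nondecreasing weight. We choose a weight that dominates $\Psi''(\varphi)$. The
Riesz theorem then yields the adjoint state, the integrability of its drift and
the duality identity at once.

Third, the duality identity holds for all It\^o processes in a natural class,
which contains the difference of two states. Inserting that difference gives
the derivative of $\widetilde J$.

Several ingredients are borrowed. The energy and difference estimates for the
state, and the computation giving uniqueness for the adjoint system, are
essentially those of \cite{S}. Galerkin schemes for the stochastic
Cahn--Hilliard equation are compared in negative norms by Cui \& Hong
\cite{cui}. The Hilbert space argument of Section~\ref{sec:ad} is the projection
lemma of J.-L.~Lions \cite[Ch.~III]{lions}. Testing a backward equation against
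forward It\^o processes is the transposition method of L\"u \& Zhang \cite{LZ}.
Random weights and orthogonal martingales are customary for backward equations
\cite{EH}; see \cite{HLT} for a recent weighted theory. Differentiating a cost
without differentiating the state is a known device, see e.g.\ \cite{IKP}. Our
contribution is the choice of the weight and the resulting route to \eqref{NC}.

Section~\ref{sec:main} states the results and compares them with \cite{S}, two
of whose auxiliary statements need correction. Section~\ref{sec:WP} treats the
state system, Section~\ref{sec:ad} the adjoint system, and
Section~\ref{sec:nec} the optimality conditions.

\section{Setting and assumptions}\label{sec:main}
The basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$ satisfies the usual conditions,
and $W$ is a cylindrical Wiener process on a separable Hilbert space $K$ with
orthonormal basis $(e_j)_j$. The subscript $\cP$ indicates progressive
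measurability. We set
\[
 H:=L^2(\OO)\,,\quad V_1:=H^1(\OO)\,,\quad
 V_2:=\{v\in H^2(\OO):{\bf n}\cdot\nabla v=0\}\,,\quad
 V_3:=V_2\cap H^3(\OO)\,.
\]
We write $(\cdot,\cdot)$ for the product of $H$, $\ip\cdot\cdot$ for the pairing
of $V_1^*$ and $V_1$, $v_\OO$ for the mean of $v$, and $V_{1,0}$ for the
zero-mean subspace of $V_1$. The same symbols serve for Hilbert--Schmidt
operators on $K$; for instance, $\norm S_H^2=\sum_j\norm{Se_j}_H^2$ for
$S\in\cL^2(K,H)$.

Let $\mL$ be $-\Delta$ with Neumann conditions and $\mN$ its inverse on
zero-mean elements. Let $(w_k)_{k\geq0}$ be an orthonormal basis of $H$ of
eigenfunctions, with eigenvalues $0=\lambda_0<\lambda_1\leq\dots$, and put
\[
 |v|_s^2:=\sum_{k\geq1}\lambda_k^s\ip v{w_k}^2\,.
\]
On zero-mean elements, $|\cdot|_{-1}$ is an equivalent norm of $V_1^*$, and
$|\cdot|_s$ is one of $V_s$ for $s=1,2,3$. Moreover
$|v|_1=\norm{\nabla v}_H$ and $|v|_{-1}^2=\ip v{\mN v}$.

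Let $U$ be the space of fields in $L^3(\OO)^d$ with zero divergence and zero
normal trace. Given $p\in[2,\infty)$ and $L>0$, the controls and the admissible
controls are
\[
 \mU:=L^\infty_\cP(\Omega;L^p(0,T;U))\,,\qquad
 \mU_{ad}:=\{\bu\in\mU:\norm\bu_\mU\leq L\}\,.
\]
To $\bu\in\mU$ we attach the process $a:=1+\norm\bu_U^2$, so that $\int_0^Ta$
is a bounded random variable. Since $V_1\embed L^6(\OO)$, for
$\zeta,\chi\in V_1$ we have
\begin{equation}\label{conv}
 \int_\OO\zeta\bu\cdot\nabla\chi=-\int_\OO\chi\bu\cdot\nabla\zeta\,,\qquad
 \Big|\int_\OO\zeta\bu\cdot\nabla\chi\Big|
 \leq c\norm\bu_U\norm\zeta_{V_1}|\chi|_1\,.
\end{equation}
Also $\norm y_H^2\leq|y|_1|y|_{-1}$ on $V_{1,0}$. Hence, for every $\eps>0$,
\begin{equation}\label{key}
 \norm y_H^2+\Big|\int_\OO y\bu\cdot\nabla\mN y\Big|
 \leq\eps|y|_1^2+c_\eps a|y|_{-1}^2\qquad\forall\,y\in V_{1,0}\,.
\end{equation}

For the state system we make the assumptions of \cite{S}.
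\begin{description}
\item[A1] $\Psi\in C^2(\erre)$, $\Psi'(0)=0$, and for some $C_\Psi>0$ and
 $\gamma\in[1,2]$,
 \[
 \Psi''\geq-C_\Psi\,,\qquad|\Psi'|+|\Psi''|^\gamma\leq C_\Psi(1+\Psi)\,.
 \]
\item[A2] $\varphi_0\in V_1$ and $\Psi(\varphi_0)\in L^1(\OO)$.
\item[A3] $B:V_1\to\cL^2(K,V_1)$ is either constant or $\cL^2(K,V_{1,0})$-valued.
 With $\sigma:=\frac{2\gamma}{\gamma-1}\in[4,\infty]$, for all $y,z\in V_1$,
 \[
 \norm{B(y)-B(z)}_H\leq C_B\norm{y-z}_H\,,\quad
 \norm{B(y)}_{V_1}\leq C_B(1+\norm y_{V_1})\,,\quad
 \sum_j\norm{B(y)e_j}_{L^\sigma}^2\leq C_B\,.
 \]
\end{description}
A \emph{solution} of \eqref{eq1}--\eqref{eq4} is an adapted process $\varphi$
with paths in $C^0([0,T];H)\cap L^\infty(0,T;V_1)\cap L^2(0,T;V_2)$, such that
$\mu:=\mL\varphi+\Psi'(\varphi)$ has paths in $L^2(0,T;V_1)$ and, almost surely,
\begin{equation}\label{state}
 \varphi(t)+\int_0^t(\mL\mu+\bu\cdot\nabla\varphi)\,\d s
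 =\varphi_0+\int_0^tB(\varphi)\,\d W\quad\text{in }V_1^*\qquad\forall\,t\in[0,T]\,.
\end{equation}
For the control problem we add the following.
\begin{description}
\item[C1] $|\Psi''(x)|\leq C_\Psi(1+x^2)$ for all $x\in\erre$.
\item[C2] $B:V_1\to\cL^2(K,H)$ is of class $C^1$. By {\bf A3}, $DB(y)\zeta$ then
 has zero-mean values and $\norm{DB(y)\zeta}_H\leq C_B\norm\zeta_H$.
\item[CT] For some $r>2$, $\alpha_1\varphi_Q\in L^r_\cP(\Omega;L^2(0,T;H))$ and
 $\alpha_2\varphi_T\in L^r(\Omega,\cF_T;V_1)$.
\end{description}
We use the energy
$\mE(v):=1+\frac12\norm v_{V_1}^2+\int_\OO(1+\Psi(v))\geq1$.

\begin{thm}\label{thm:state}
Assume {\bf A1--A3}. For every $\bu\in\mU$ the system \eqref{eq1}--\eqref{eq4}
has a unique solution. Let $q\in[2,\infty)$, $s\in(0,1/2)$ and $R>0$. There is
a constant $c$ such that, whenever $\norm\bu_\mU\leq R$,
\begin{equation}\label{bound}
 \E\Big[\sup_{[0,T]}\mE(\varphi)^q+\norm\varphi_{L^2(0,T;V_2)}^q
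 +\norm\mu_{L^2(0,T;V_1)}^q+\norm\varphi_{W^{s,q}(0,T;V_1^*)}^q\Big]\leq c\,.
\end{equation}
If also $\norm{\bu+\bh}_\mU\leq R$ and $(\varphi_\bh,\mu_\bh)$ corresponds to
$\bu+\bh$, then
\begin{equation}\label{cont}
 \norm{\varphi_\bh-\varphi}_{L^q(\Omega;C^0([0,T];V_1^*)\cap L^2(0,T;V_1))}
 \leq c\norm\bh_\mU\,,
\end{equation}
and, under {\bf C1},
\begin{equation}\label{cont2}
 \norm{\varphi_\bh-\varphi}_{L^q(\Omega;C^0([0,T];H)\cap L^2(0,T;V_2))}
 +\norm{\mu_\bh-\mu}_{L^q(\Omega;L^2(0,T;H))}\leq c\norm\bh_\mU\,.
\end{equation}
\end{thm}
By {\bf A1} and the definition of $\mu$, \eqref{bound} also bounds all moments
of $\Psi(\varphi)$ in $L^\infty(0,T;L^1)$, of $\Psi'(\varphi)$ in $L^2(0,T;H)$
and of $\Psi''(\varphi)$ in $L^\infty(0,T;L^\gamma)$.

Given $\bu$ and its state $\varphi$, put $g:=\alpha_1(\varphi-\varphi_Q)$ and
$\xi:=\alpha_2(\varphi(T)-\varphi_T)$. For $P\in V_3$, $Z\in\cL^2(K,H)$ and
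$\zeta\in V_1$ define
\begin{align*}
 A(P,\zeta)&:=\int_\OO\big(\nabla\mL P\cdot\nabla\zeta
 +\Psi''(\varphi)\,\zeta\,\mL P-\zeta\bu\cdot\nabla P\big)\,,\\
 \ip{f(P,Z)}\zeta&:=A(P,\zeta)-(Z,DB(\varphi)\zeta)-(g,\zeta)\,.
\end{align*}
Note that $f(P,Z)$ does not depend on the means of $P$ and $Z$. The adjoint
system is
\begin{equation}\label{ad}
 P(t)+\int_t^Tf(P,Z)\,\d s+\int_t^TZ\,\d W+M(T)-M(t)=\xi
 \quad\text{in }V_1^*\qquad\forall\,t\in[0,T]\,.
\end{equation}
With $\tilde P:=\mL P$ and $M=0$ this is the system of \cite{S}, namely
\[
 -\d P+\big(-\Delta\tilde P+\Psi''(\varphi)\tilde P-\bu\cdot\nabla P\big)\,\d t
 =\big(g+DB(\varphi)^*Z\big)\,\d t-Z\,\d W\,,\qquad P(T)=\xi\,.
\]

\begin{thm}\label{thm:ad}
Assume {\bf A1--A3}, {\bf C1--C2} and {\bf CT}, and let $\bu\in\mU$. Then
\eqref{ad} has a unique solution $(P,Z,M)$ such that $P$ is adapted and
c\`adl\`ag in $V_1$,
\[
 \E\Big[\sup_{[0,T]}\norm P_{V_1}^2+\int_0^T\norm P_{V_3}^2\Big]<\infty\,,\qquad
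 Z\in L^2_\cP(\Omega;L^2(0,T;\cL^2(K,V_1)))\,,
\]
and $M$ is a square-integrable $V_1$-valued martingale, null at $0$ and
orthogonal to $W$. If the filtration is the augmented one generated by $W$,
then $M=0$ and $P$ is continuous in $V_1$.
\end{thm}

We can now state the main result.

\begin{thm}\label{thm:main}
Assume {\bf A1--A3}, {\bf C1--C2} and {\bf CT}. Then
$\widetilde J:\mU\to\erre$ is Fr\'echet differentiable, and
\begin{equation}\label{grad}
 D\widetilde J(\bu)\bh=\E\int_Q(\varphi\nabla P+\alpha_3\bu)\cdot\bh\,.
\end{equation}
If $\bu$ minimises $\widetilde J$ on $\mU_{ad}$, then \eqref{NC} holds for all
$\bv\in\mU_{ad}$. If moreover $\alpha_3>0$, then $\bu$ is the orthogonal
projection of $-\varphi\nabla P/\alpha_3$ on $\mU_{ad}$ in
$L^2_\cP(\Omega;L^2(0,T;H^d))$.
\end{thm}

\begin{remark}\label{rem:comp}\rm
Theorem~\ref{thm:main} contains \cite[Thm.~2.8]{S}, where it is assumed that
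$p\geq6$ and that {\bf CT} holds with $r=2p/(p-4)$. The results of \cite{S} on
existence of optimal controls and on the linearised system are neither used nor
reproved. Theorems~\ref{thm:state} and~\ref{thm:ad} correspond to
\cite[Thms.~2.1 and~2.6]{S}, with two corrections.

(i) The estimates \cite[(2.2)--(2.4)]{S} display explicit powers of
$\norm\bu_\mU$. We do not prove those powers, and \cite[(2.2)]{S} is in fact
false for $p>12$ (Remark~\ref{rem:ex}). On bounded sets of controls, which are
all that the control problem involves, \eqref{bound}--\eqref{cont2} imply the
estimates of \cite{S}.

(ii) The martingale $M$ is absent from \cite{S}, but it cannot be omitted for a
general filtration. For example, take $B=0$, $\bu=0$, $\alpha_1=0$,
$\alpha_2=1$ and $\varphi_T=W'(T)$, with $W'$ a real Brownian motion
independent of $W$. Then $M=-W'$. Whenever a solution with $M=0$ exists, it is
ours by uniqueness.
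\end{remark}

Besides the Burkholder--Davis--Gundy (BDG) inequality, we use two standard
facts. The first is the Kunita--Watanabe decomposition: a real
square-integrable martingale is its initial value, plus an integral
$\int z\,\d W$ with $z\in L^2_\cP(\Omega;L^2(0,T;K))$, plus a square-integrable
martingale orthogonal to $W$. The second is It\^o's formula in a Hilbert triple
$\mathcal V\embed\mathcal K\embed\mathcal V^*$ \cite{GK}. If
$\d X=v\,\d t+\d N$, where $X$ and $v$ have paths in $L^2(0,T;\mathcal V)$ and
$L^2(0,T;\mathcal V^*)$, $X(0)\in\mathcal K$, and $N$ is a square-integrable
$\mathcal K$-valued martingale, then
\[
 \d\norm X_{\mathcal K}^2=2\ip vX\,\d t+2(X_-,\d N)_{\mathcal K}+\d[N]\,.
\]
Constants $c$ may change from line to line. They depend on the data and on $q$,
$s$, $R$, but not on $\bh$ or on approximation indices.

\section{Well-posedness of the state system}\label{sec:WP}
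In this section we prove Theorem~\ref{thm:state}.

\subsection{Two lemmas}
\begin{lem}\label{lem:gr}
Let $X\geq0$ be continuous and adapted, let $D,b\geq0$ be progressive with
integrable paths and $\int_0^Tb\leq R_0$, let $F\geq0$ be a random variable,
and let $G$ be a continuous local martingale null at $0$. Put
$Y(t):=\sup_{[0,t]}X+\int_0^tD$. Suppose that, for all $t$,
\begin{equation}\label{gr1}
 X(t)+\int_0^tD\leq F+\int_0^tbX+G(t)\,,
\end{equation}
and that for every $\eps>0$ there is a constant $c_\eps$ with
\begin{equation}\label{gr2}
 [G](t)^{1/2}\leq\eps Y(t)+c_\eps\Big(F+\int_0^tY\Big)\,.
\end{equation}
Then $\norm{Y(T)}_{L^q(\Omega)}\leq c\norm F_{L^q(\Omega)}$ for every
$q\in[1,\infty)$, where $c$ depends only on $q,T,R_0$ and $(c_\eps)$.
\end{lem}
\begin{proof}
Gronwall's lemma, applied to each path, gives
$Y(t)\leq c(F+\sup_{[0,t]}|G|)$. We may assume $F\in L^q(\Omega)$. Let
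$\tau_j:=\inf\{t:Y(t)\geq j\}\wedge T$, so that
$\psi(t):=\norm{Y(t\wedge\tau_j)}_{L^q(\Omega)}$ is bounded. By BDG and
\eqref{gr2},
\[
 \psi(t)\leq c\eps\psi(t)+c(1+c_\eps)\Big(\norm F_{L^q(\Omega)}+\int_0^t\psi\Big)\,.
\]
Choose $\eps$ small, apply Gronwall's lemma again, and let $j\to\infty$.
\end{proof}

\begin{lem}\label{lem:stab}
Let $\norm\bu_\mU\leq R$. Let $y$ be a zero-mean It\^o process in $V_1^*$, with
$\d y=\eta_1\,\d t+\eta_2\,\d W$ and paths in $L^2(0,T;V_1)$. Suppose that, for
a constant $\kappa$ and a process $e\geq0$,
\[
 \ip{\eta_1}{\mN y}+|y|_1^2\leq\kappa\norm y_H^2+\int_\OO y\bu\cdot\nabla\mN y+e\,,
 \qquad\norm{\eta_2}_H^2\leq\kappa\norm y_H^2+e\,.
\]
Then, for every $q\in[1,\infty)$,
\[
 \Big\|\sup_{[0,T]}|y|_{-1}^2+\int_0^T|y|_1^2\Big\|_{L^q(\Omega)}
 \leq c\,\Big\||y(0)|_{-1}^2+\int_0^Te\Big\|_{L^q(\Omega)}\,.
\]
\end{lem}
\begin{proof}
Take $X=|y|_{-1}^2$ and $D=|y|_1^2$. It\^o's formula and \eqref{key} give
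\eqref{gr1} with $b=ca$, $F=X(0)+c\int_0^Te$ and
$G=2\int(\mN y,\eta_2\,\d W)$. Since $\norm y_H^2\leq\eps^2D+\eps^{-2}X$,
\[
 [G](t)\leq c\int_0^tX(\norm y_H^2+e)
 \leq cY(t)\Big(\eps^2Y(t)+\eps^{-2}\int_0^tY+F\Big)\,.
\]
Young's inequality gives \eqref{gr2}, and Lemma~\ref{lem:gr} applies.
\end{proof}

\subsection{Uniqueness}\label{ssec:uniq}
Let $\varphi$ and $\varphi_\bh$ be solutions for $\bu$ and $\bu+\bh$. Set
$y:=\varphi_\bh-\varphi$ and $\beta:=\Psi'(\varphi_\bh)-\Psi'(\varphi)$. Then
$y(0)=0$ and $\d y=\eta_1\,\d t+\eta_2\,\d W$, where
\begin{equation}\label{diff}
 \ip{\eta_1}\zeta=-\int_\OO\nabla(\mL y+\beta)\cdot\nabla\zeta
 +\int_\OO(y\bu+\varphi_\bh\bh)\cdot\nabla\zeta\,,\qquad
 \eta_2=B(\varphi_\bh)-B(\varphi)\,.
\end{equation}
By {\bf A3}, $y$ has zero mean. For $\zeta=\mN y$ the first integral equals
$|y|_1^2+(\beta,y)$, and $(\beta,y)\geq-C_\Psi\norm y_H^2$. So by \eqref{conv}
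Lemma~\ref{lem:stab} applies with $e=c\norm\bh_U^2\norm{\varphi_\bh}_{V_1}^2$.
For $\bh=0$ we obtain uniqueness. For general $\bh$ we obtain \eqref{cont} as
soon as \eqref{bound} is proved.

\subsection{Approximation}
For $n\geq1$ let $\Pi_n$ be the orthogonal projection on
$H_n:=\operatorname{span}\{w_0,\dots,w_n\}$. These projections need not be
uniformly bounded in $L^\sigma$, so for the data we use
\[
 \Gamma_n:=\Pi_nE_n\,,\qquad E_n:=\exp(-\mL/\sqrt{\lambda_n})\,.
\]
The operator $\Gamma_n$ preserves means and is a contraction in $H$ and in
$V_1$. From the eigenfunction expansion and $V_2\embed L^\infty(\OO)$,
\begin{equation}\label{Gn}
 \norm{v-\Gamma_nv}_H\leq c\lambda_n^{-1/4}\norm v_{V_1}\,,\qquad
 \norm{\Gamma_nv-E_nv}_{L^\infty}
 \leq c\sup_{\lambda\geq\lambda_n}(1+\lambda)e^{-\sqrt\lambda}\,\norm v_H
 \leq c\norm v_H\,.
\end{equation}
The Neumann heat operator $E_n$ is symmetric and Markovian. It is thus a
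contraction in $L^\sigma$, and $\norm{\Gamma_nv}_{L^\sigma}\leq c\norm v_{L^\sigma}$
by \eqref{Gn}. Jensen's inequality for the convex function
$\Psi(x)+C_\Psi x^2/2$ shows that $\int_\OO\Psi(E_n\varphi_0)\leq c$. Since
{\bf A1} implies $1+\Psi(x+x')\leq e^{C_\Psi|x'|}(1+\Psi(x))$, \eqref{Gn} also
gives $\mE(\Gamma_n\varphi_0)\leq c$.

Consider in $H_n$ the equation
\begin{equation}\label{gal}
 \d\varphi_n+\big(\mL\mu_n+\Pi_n(\bu\cdot\nabla\varphi_n)\big)\,\d t
 =\Gamma_nB(\varphi_n)\,\d W\,,\qquad
 \mu_n=\mL\varphi_n+\Pi_n\Psi'(\varphi_n)\,,
\end{equation}
with $\varphi_n(0)=\Gamma_n\varphi_0$. Its coefficients are locally Lipschitz,
with constants bounded by multiples of $a$. It therefore has a unique solution
up to an explosion time. The next estimate, applied first up to exit times from
balls, rules out explosion.

\subsection{Uniform estimates}
Take $X=\mE(\varphi_n)$ and $D=\frac12|\mu_n|_1^2+\norm{\mL\varphi_n}_H^2$.
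It\^o's formula reads
\begin{align*}
 \d X={}&\Big[-|\mu_n|_1^2-(\mu_n,\mL\varphi_n)
 +\int_\OO\varphi_n\bu\cdot\nabla\mu_n\Big]\d t\\
 &+\frac12\Big[\norm{\Gamma_nB(\varphi_n)}_{V_1}^2
 +\sum_j\int_\OO\Psi''(\varphi_n)|\Gamma_nB(\varphi_n)e_j|^2\Big]\d t+\d G\,,
\end{align*}
with $\d G=(\varphi_n+\mu_n,\Gamma_nB(\varphi_n)\,\d W)$. We have
$(\mu_n,\mL\varphi_n)\geq\norm{\mL\varphi_n}_H^2-C_\Psi|\varphi_n|_1^2$, and the
convection term is at most $\frac12|\mu_n|_1^2+caX$. As $1/\gamma+2/\sigma=1$,
the second bracket is at most $cX+c\norm{\Psi''(\varphi_n)}_{L^\gamma}\leq cX$.
Thus \eqref{gr1} holds with $F=X(0)\in[1,c]$ and $b=ca$.

Next, $|(\mu_n)_\OO|\leq c\norm{\Psi'(\varphi_n)}_{L^1}\leq cX$, and $B$ is
bounded in $\cL^2(K,H)$. Hence
\[
 [G](t)\leq c\int_0^t(D+X^2)\leq cY(t)\Big(1+\int_0^tY\Big)\,,
\]
which implies \eqref{gr2}. By Lemma~\ref{lem:gr}, for every finite $q$,
\begin{equation}\label{est}
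 \E\Big[\sup_{[0,T]}\mE(\varphi_n)^q+\norm{\varphi_n}_{L^2(0,T;V_2)}^q
 +\norm{\mu_n}_{L^2(0,T;V_1)}^q\Big]\leq c\,.
\end{equation}

\subsection{Passage to the limit}
For $m>n$ put $y:=\varphi_m-\varphi_n$, which has zero mean, and
$z:=(I-\Pi_n)y=(I-\Pi_n)\varphi_m$. By \eqref{gal}, the drift $\eta_1$ of $y$
satisfies
\[
 \ip{\eta_1}{\mN y}+|y|_1^2=-(\Psi'(\varphi_m)-\Psi'(\varphi_n),y)
 +\int_\OO y\bu\cdot\nabla\mN y
 -(\Psi'(\varphi_n),z)+\int_\OO\varphi_n\bu\cdot\nabla\mN z\,.
\]
Since $H^{7/4}(\OO)\embed L^\infty(\OO)$, we have
$\norm z_{L^\infty}\leq c|z|_{7/4}\leq c\lambda_n^{-1/8}\norm{\varphi_m}_{V_2}$.
The last two terms are at most $ca^{1/2}\mE(\varphi_n)\norm z_{L^\infty}$. The
diffusion coefficient of $y$ is
\[
 \Gamma_m\big(B(\varphi_m)-B(\varphi_n)\big)+(\Gamma_m-\Gamma_n)B(\varphi_n)\,.
\]
So, by {\bf A1}, {\bf A3} and \eqref{Gn}, Lemma~\ref{lem:stab} applies with
\[
 e=c\lambda_n^{-1/8}\mE(\varphi_n)\big(1+a^{1/2}\norm{\varphi_m}_{V_2}\big)\,.
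\]
By \eqref{est} and \eqref{Gn}, $\int_0^Te$ and $|y(0)|_{-1}$ tend to zero in
every $L^q(\Omega)$ as $n\to\infty$, uniformly in $m$. Hence $(\varphi_n)$ is
Cauchy in $L^q(\Omega;C^0([0,T];V_1^*)\cap L^2(0,T;V_1))$. Interpolating with
\eqref{est}, we see that it converges to some $\varphi$ in
$L^q(\Omega;C^0([0,T];H))$ and in $L^2(\Omega\times(0,T);L^\infty(\OO))$.

Along a subsequence, therefore, $\Pi_n\Psi'(\varphi_n)\to\Psi'(\varphi)$ in $H$
for almost every $(\omega,t)$. By \eqref{est} we may also assume that
$\varphi_n\rightharpoonup\varphi$ in $L^2(\Omega\times(0,T);V_2)$ and
$\mu_n\rightharpoonup\mu$ in $L^2(\Omega\times(0,T);V_1)$. Weak and almost
everywhere limits agree, so $\mu=\mL\varphi+\Psi'(\varphi)$. Testing \eqref{gal}
by $w_k$ and letting $n\to\infty$ gives \eqref{state}.

The first three bounds in \eqref{bound} follow from \eqref{est} by lower
semicontinuity. The drift in \eqref{state} is then bounded in
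$L^q(\Omega;L^2(0,T;V_1^*))$, and $B$ is bounded. So
$\E\norm{\varphi(t)-\varphi(t')}_{V_1^*}^q\leq c|t-t'|^{q/2}$, which gives the
fourth.

\subsection{Continuous dependence}
Only \eqref{cont2} remains. In the notation of Subsection~\ref{ssec:uniq},
{\bf C1} gives
\begin{equation}\label{beta}
 \norm\beta_H\leq c\big(1+\norm\varphi_{V_1}^2+\norm{\varphi_\bh}_{V_1}^2\big)
 \norm y_{V_1}\,.
\end{equation}
Take $X=\norm y_H^2$ and $D=\norm{\mL y}_H^2$. It\^o's formula and \eqref{diff}
give \eqref{gr1} with $b=0$ and
\[
 F=c\int_0^T\big(\norm\beta_H^2+\norm y_{V_1}^2
 +\norm\bh_U^2\norm{\varphi_\bh}_{V_1}^2\big)\,,\qquad
 [G](t)\leq cY(t)\int_0^tY\,.
\]
By \eqref{bound}, \eqref{cont} and \eqref{beta},
$\norm F_{L^q(\Omega)}\leq c\norm\bh_\mU^2$ for all finite $q$.
Lemma~\ref{lem:gr} and $\mu_\bh-\mu=\mL y+\beta$ yield \eqref{cont2}.
Theorem~\ref{thm:state} is proved.

\begin{remark}\label{rem:ex}\rm
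This remark is not used below. It justifies Remark~\ref{rem:comp}(i) by the
familiar growth of gradients under shear. Let $\OO$ be the unit disc, with polar
coordinates $(\varrho,\vartheta)$. Take $\Psi=0$, $B=0$,
$\bu=\nu|x|^2x^\perp$ with $\nu>0$, and $\varphi_0=\chi(\varrho)\cos\vartheta$
with $0\neq\chi\in C_c^\infty(0,1)$. The function
$\psi=\chi(\varrho)\cos(\vartheta-\nu t\varrho^2)$ solves
$\partial_t\psi+\bu\cdot\nabla\psi=0$ and has constant $H$-norm. An integration
by parts in $\varrho$ gives $\norm{\psi(t)}_{V_1^*}\leq c/(\nu t)$. The
$H$-estimate for $\varphi-\psi$ gives
\[
 \norm{\varphi(t)-\psi(t)}_H\leq\int_0^t\norm{\Delta^2\psi}_H\leq ct(1+\nu t)^4\,,
\]
with $c$ independent of $\nu$. Take $t=\delta\nu^{-4/5}$, with $\delta$ small and
fixed and $\nu$ large. Then $(\varphi(t),\psi(t))\geq\frac12\norm{\varphi_0}_H^2$,
so $\norm{\varphi(t)}_{V_1}\geq c'\nu^{1/5}$ with $c'>0$. For $p>12$ this
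contradicts the bound
$\norm\varphi_{L^\infty(0,T;V_1)}\leq c(1+\norm\bu_\mU^{2/(p-2)})$ asserted in
\cite[(2.2)]{S}.
\end{remark}

\section{Adjoint system}\label{sec:ad}
In this section we prove Theorem~\ref{thm:ad}. The control $\bu$ and its state
$\varphi$ are fixed.

\subsection{Coercivity and the weight}
Let $y\in V_{1,0}$, and let $S\in\cL^2(K,V_1^*)$ have zero-mean values. Then
\[
 A(\mN y,y)\geq|y|_1^2-C_\Psi\norm y_H^2-\int_\OO y\bu\cdot\nabla\mN y\,,\qquad
 2|(\mN S,DB(\varphi)y)|\leq\tfrac12|S|_{-1}^2+c\norm y_H^2\,.
\]
By \eqref{key} there is thus a constant $\Lambda>0$ such that
\begin{equation}\label{coer}
 \Lambda a|y|_{-1}^2+2A(\mN y,y)+|S|_{-1}^2-2(\mN S,DB(\varphi)y)
 \geq\tfrac12\big(|y|_1^2+a|y|_{-1}^2+|S|_{-1}^2\big)\,.
\end{equation}
Define
\[
 \rho(t):=\exp\Big(\Lambda\int_0^ta\Big)\,
 \sup_{s\leq t}\big(1+\norm{\varphi(s)}_{L^3}\big)^4\,.
\]
The paths of $\varphi$ are continuous in $H$ and bounded in $V_1$, hence
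continuous in $L^3(\OO)$. So $\rho\geq1$ is continuous, adapted and
nondecreasing, and $\rho(T)$ has all moments by \eqref{bound}. We need three
properties:
\begin{gather}
 \label{w1}
 \d(\rho^{-1})\leq-\Lambda a\rho^{-1}\,\d t\,,\\
 \label{w2}
 |A(P,\zeta)|\leq c\big(\rho^{1/2}|P|_3+a^{1/2}|P|_1\big)\norm\zeta_{V_1}\,,\\
 \label{w3}
 \E\Big[\rho(T)\Big(\norm\xi_{V_1}^2+\int_0^T\norm g_H^2\Big)\Big]<\infty\,.
\end{gather}
The first holds because the supremum is nondecreasing. The second follows from
\eqref{conv}, $V_1\embed L^6(\OO)$ and the bound
$\norm{\Psi''(\varphi)}_{L^{3/2}}\leq c\rho^{1/2}$ given by {\bf C1}. The third
is H\"older's inequality with {\bf CT}.

\subsection{The duality identity}
Let $\mH$ be the Hilbert space of progressive pairs $(P,Z)$, with zero-mean
values in $V_3\times\cL^2(K,V_1)$, such that
\[
 \norm{(P,Z)}_\mH^2:=\E\int_0^T\rho\,\big(|P|_3^2+a|P|_1^2+|Z|_1^2\big)<\infty\,.
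\]
Let $\Phi$ be the vector space of processes
$\eta=\int_0^\cdot\eta_1\,\d s+\int_0^\cdot\eta_2\,\d W$ such that $\eta_1,\eta_2$
are progressive with zero-mean values and
\[
 \E\int_0^T\big(\norm{\eta_1}_{V_1^*}^2+\norm{\eta_2}_H^2+\norm\eta_{V_1}^2\big)<\infty\,.
\]
For $(P,Z)\in\mH$ and $\eta\in\Phi$ set
\begin{align*}
 \mathcal B((P,Z),\eta)&:=\E\int_0^T\big[\ip{\eta_1}P+(\eta_2,Z)+A(P,\eta)
 -(Z,DB(\varphi)\eta)\big]\,,\\
 \ell(\eta)&:=\E\ip{\eta(T)}\xi+\E\int_0^T(g,\eta)\,.
\end{align*}

\begin{lem}\label{lem:dual}
There is $(P^\circ,Z^\circ)\in\mH$ such that
$\mathcal B((P^\circ,Z^\circ),\eta)=\ell(\eta)$ for all $\eta\in\Phi$.
\end{lem}
\begin{proof}
For $\eta\in\Phi$ put $\eta^\sharp:=\rho^{-1}(\mN\eta,\mN\eta_2)\in\mH$ and
\[
 \norm\eta_\Phi^2:=\E\frac{|\eta(T)|_{-1}^2}{\rho(T)}+\norm{\eta^\sharp}_\mH^2\,,
 \quad\text{where}\quad
 \norm{\eta^\sharp}_\mH^2=\E\int_0^T\rho^{-1}
 \big(|\eta|_1^2+a|\eta|_{-1}^2+|\eta_2|_{-1}^2\big)\,.
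\]
It\^o's formula and \eqref{w1} give
\[
 \E\frac{|\eta(T)|_{-1}^2}{\rho(T)}\leq\E\int_0^T\rho^{-1}
 \big(-\Lambda a|\eta|_{-1}^2+2\ip{\eta_1}{\mN\eta}+|\eta_2|_{-1}^2\big)\,.
\]
Use this to eliminate $\eta_1$ from $2\mathcal B(\eta^\sharp,\eta)$. What remains
under the integral is $\rho^{-1}$ times the left-hand side of \eqref{coer}, with
$y=\eta$ and $S=\eta_2$. Hence
$\mathcal B(\eta^\sharp,\eta)\geq\frac14\norm\eta_\Phi^2$.

By \eqref{w2}, $\mathcal B(\cdot,\eta)$ is continuous on $\mH$. So it equals
$(\cdot,\mathcal T\eta)_\mH$ for a linear map $\mathcal T:\Phi\to\mH$, and the
last inequality gives $\norm\eta_\Phi\leq4\norm{\mathcal T\eta}_\mH$. By
\eqref{w3} and the Cauchy--Schwarz inequality,
\[
 |\ell(\eta)|\leq c\norm\eta_\Phi\leq4c\norm{\mathcal T\eta}_\mH\,.
\]
Thus $\mathcal T\eta\mapsto\ell(\eta)$ is a well-defined bounded functional on a
subspace of $\mH$. The Riesz theorem provides $(P^\circ,Z^\circ)$.
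\end{proof}

\subsection{Existence}
Put $f:=f(P^\circ,Z^\circ)$. By \eqref{w2} and the definition of $\mH$, we have
$f\in L^2_\cP(\Omega;L^2(0,T;V_1^*))$. For $k\geq0$ let $f_k:=\ip f{w_k}$,
$\xi_k:=(\xi,w_k)$ and, taking c\`adl\`ag versions,
\[
 N_k(t):=\E\Big[\xi_k-\int_0^Tf_k\,\Big|\,\cF_t\Big]
 =N_k(0)+\int_0^tz_k\,\d W+M_k(t)\,,\qquad
 p_k(t):=N_k(t)+\int_0^tf_k\,.
\]
The second equality is the Kunita--Watanabe decomposition. Note that
$p_k(T)=\xi_k$, and that $\sup|p_k|\in L^2(\Omega)$ by Doob's inequality.

Let $k\geq1$ and $x=\int_0^\cdot x_1\,\d s+\int_0^\cdot x_2\,\d W$, with
arbitrary square-integrable progressive $x_1$ and $x_2$, valued in $\erre$ and
$K$. The product rule for $p_kx$ gives
\[
 \E[\xi_kx(T)]=\E\int_0^T\big(f_kx+x_1p_k+(x_2,z_k)_K\big)\,.
\]
Lemma~\ref{lem:dual} with $\eta=xw_k$ gives the same identity with
$(P^\circ,w_k)$ and $(Z^\circ)^*w_k$ in place of $p_k$ and $z_k$. Consequently
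$p_k=(P^\circ,w_k)$ and $z_k=(Z^\circ)^*w_k$ almost everywhere, for $k\geq1$.

It remains to sum over $k$. With the convention $[N_k](0)=0$, It\^o's formula
gives
\[
 p_k(t)^2+[N_k](T)-[N_k](t)=\xi_k^2-2\int_t^Tp_kf_k-2\int_t^Tp_k(s-)\,\d N_k(s)\,.
\]
Taking expectations at $t=0$ bounds $\E[N_k](T)$. The BDG and Young
inequalities then yield
\[
 \E\sup_{[0,T]}p_k^2+\E[N_k](T)\leq c\E\Big[\xi_k^2+\int_0^T|p_kf_k|\Big]\,,
\]
with $c$ independent of $k$. After multiplication by $1+\lambda_k$ the
right-hand sides are summable, because $\xi\in L^2(\Omega;V_1)$ and
\[
 \sum_{k\geq1}(1+\lambda_k)|p_kf_k|\leq c|P^\circ|_3\norm f_{V_1^*}\,.
\]
So $P:=\sum_{k\geq0}p_kw_k$ converges in $V_1$ uniformly in time, almost surely,
and $M:=\sum_{k\geq0}M_kw_k$ is a square-integrable $V_1$-valued martingale.
Set $Z:=Z^\circ+(z_0,\cdot)_Kw_0$. The pair $(P,Z)$ differs from
$(P^\circ,Z^\circ)$ only by its means, so $f(P,Z)=f$. Hence $(P,Z,M)$ solves
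\eqref{ad} and has the stated regularity. If $W$ generates the filtration, each
$M_k$ vanishes by martingale representation, and $P$ is continuous.

\subsection{Uniqueness}
The difference $(P,Z,M)$ of two solutions solves \eqref{ad} with $g=0$ and
$\xi=0$. Let $\rho_0(t):=\exp(\Lambda\int_0^ta)$, which is bounded. Apply It\^o's
formula to $\rho_0|P|_1^2$, in the zero-mean part of the triple
$V_3\embed V_1\embed V_1^*$, and discard the nonnegative term coming from $[M]$.
We obtain
\[
 \int_0^T\rho_0\big(\Lambda a|P|_1^2+2\ip{f(P,Z)}{\mL P}+|Z|_1^2\big)
 \leq-2\int_0^T\rho_0\big(\nabla P(s-),\nabla(Z\,\d W+\d M)\big)\,.
\]
The right-hand side has zero expectation by BDG, since
$\sup|P|_1\in L^2(\Omega)$. The bracket on the left is the left-hand side of
\eqref{coer} with $y=\mL P$ and $S=\mL Z$. Therefore $|P|_3=|Z|_1=0$ almost
everywhere, and so $f(P,Z)=0$. Now $P$ is a martingale with $P(T)=0$, whence
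$P=0$, $Z=0$ and $M=0$. Theorem~\ref{thm:ad} is proved.

\section{Necessary conditions for optimality}\label{sec:nec}
We finally prove Theorem~\ref{thm:main}. Fix $\bu\in\mU$, let
$\norm\bh_\mU\leq1$, and set $y:=\varphi_\bh-\varphi$. Expanding the squares in
\eqref{cost} and using \eqref{cont2}, we find
\begin{equation}\label{expand}
 \widetilde J(\bu+\bh)-\widetilde J(\bu)
 =\ell(y)+\alpha_3\E\int_Q\bu\cdot\bh+O(\norm\bh_\mU^2)\,.
\end{equation}
By \eqref{diff} and \eqref{bound}, $y$ belongs to $\Phi$. We insert it in
Lemma~\ref{lem:dual}, where $(P^\circ,Z^\circ)$ may be replaced by $(P,Z)$ since
the means do not contribute. The fourth-order terms cancel, as do the terms
containing $\bu$, and we are left with
\begin{equation}\label{exact}
 \ell(y)=\E\int_Q\varphi\,\bh\cdot\nabla P+\E\int_Qy\,\bh\cdot\nabla P
 +\E\int_0^T\big[(r_2,Z)-(r_1,\mL P)\big]\,,
\end{equation}
where
\[
 r_1:=\Psi'(\varphi+y)-\Psi'(\varphi)-\Psi''(\varphi)y\,,\qquad
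 r_2:=B(\varphi+y)-B(\varphi)-DB(\varphi)y\,.
\]
The second term in \eqref{exact} is $O(\norm\bh_\mU^2)$, by \eqref{conv},
\eqref{cont} and $\sup|P|_1\in L^2(\Omega)$. For the third, define
\[
 \delta_\bh:=\sup_{\tau\in[0,1]}\Big(
 \norm{\Psi''(\varphi+\tau y)-\Psi''(\varphi)}_{L^{3/2}}
 +\norm{DB(\varphi+\tau y)-DB(\varphi)}_{\cL(V_1,\cL^2(K,H))}\Big)\,.
\]
By the mean value theorem and $V_1\embed L^6(\OO)$,
\[
 |(r_2,Z)|+|(r_1,\mL P)|\leq c\,\delta_\bh\norm y_{V_1}\big(|P|_3+\norm Z_H\big)\,.
\]
We bound the three factors on $\Omega\times(0,T)$. The last one belongs to $L^2$.
Since $|y|_1^2\leq\norm y_H|y|_2$, \eqref{cont2} bounds the $L^4$-norm of
$\norm y_{V_1}$ by $c\norm\bh_\mU$. In particular $\norm y_{V_1}\to0$ in measure
as $\bh\to0$. The two maps appearing in $\delta_\bh$ are continuous on $V_1$ by
{\bf C1--C2}, so $\delta_\bh\to0$ in measure as well. Moreover
$\delta_\bh\leq c(1+\norm\varphi_{V_1}^2+\norm{\varphi_\bh}_{V_1}^2)$ is bounded
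in $L^8$ by \eqref{bound}. Hence $\delta_\bh\to0$ in $L^4$, and by H\"older's
inequality the third term in \eqref{exact} is $o(\norm\bh_\mU)$.

Together with \eqref{expand} this proves \eqref{grad}. The right-hand side of
\eqref{grad} is continuous in $\bh$, because
\[
 \norm{\varphi\nabla P}_H\leq\norm\varphi_{L^3}\norm{\nabla P}_{L^6}
 \leq c\rho^{1/2}|P|_3
\]
and therefore $\varphi\nabla P\in L^2_\cP(\Omega;L^2(0,T;H^d))$.

If $\bu$ minimises $\widetilde J$ on the convex set $\mU_{ad}$, then
$D\widetilde J(\bu)(\bv-\bu)\geq0$ for all $\bv\in\mU_{ad}$, which is
\eqref{NC}. By Fatou's lemma $\mU_{ad}$ is closed in
$L^2_\cP(\Omega;L^2(0,T;H^d))$. For $\alpha_3>0$, \eqref{NC} is then the
variational inequality that characterises the projection of
$-\varphi\nabla P/\alpha_3$ on $\mU_{ad}$. Theorem~\ref{thm:main} is proved.

\end{document}
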